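\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\scal}[2]{\langle{#1},{#2}\rangle}
\newcommand{\RR}{\mathbb R}
\newcommand{\menge}[2]{\big\{{#1}\mid{#2}\big\}}
\newcommand{\To}{\rightrightarrows}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\gra}{gra}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\halo}{halo}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\textup{\theenumi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{{\sffamily Monotone Linear Relations:\\
The Sum Formula and Maximality via Hahn--Banach}}
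\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Bauschke, Wang and Yao proved that $F_{A+B}=F_A\Box_2F_B$ for maximal
monotone linear relations $A$ and $B$ such that $\dom A-\dom B$ is closed.
We give a short proof of this formula that uses only the Hahn--Banach
extension theorem and the open mapping theorem for linear operators.
The proof works in every real Banach space and shows that the
inf-convolution is exact. The same argument yields their halo criterion
for maximality. Brief proofs of their theorems on convex graphs and on
skew relations are included.
\end{abstract}

\noindent{\bfseries 2020 Mathematics Subject Classification:}\\
Primary 47A06, 47H05; Secondary 46A22, 52A41.

\noindent{\bfseries Keywords:}\\
Fitzpatrick function, Hahn--Banach theorem, halo, linear relation,
maximal monotone operator, partial inf-convolution.

\section{Introduction}

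Monotone linear relations were studied systematically by Bauschke, Wang and
Yao \cite{BWY}, who built on the single-valued theory of \cite{BBW,PS}.
Their main result on Fitzpatrick functions \cite[Theorem~5.10]{BWY} states
that if $A$ and $B$ are maximal monotone linear relations on a reflexive
space and $\dom A-\dom B$ is closed, then
\begin{equation}\label{e:main}
F_{A+B}=F_A\Box_2F_B.
\end{equation}
Borwein, Burachik and Yao \cite[Theorem~5.4]{BBY} obtained \eqref{e:main}
in general Banach spaces, with the infimum attained. This version can also
be read off from Voisei's earlier proof of \cite[Theorem~5.13]{V2}, which
is the shortest argument known to us. All three proofs depend on duality
theorems of Attouch--Br\'ezis type for extended-real-valued convex
functions.

The purpose of this note is to prove \eqref{e:main} without convex duality
theory. We work on $\gra A\times\gra B$. This is a Banach space, the
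duality product is a finite continuous convex function on each factor, and
$\dom A-\dom B$ is the range of a continuous linear operator on it. The
minimizer in $F_A\Box_2F_B$ is then obtained by extending the zero
functional from the kernel of that operator. The theorems below are known;
our contribution is the proofs.

In what follows, $X$ is a real Banach space, reflexive or not, with dual
$X^*$ and duality product $\scal{\cdot}{\cdot}$. Topological terms refer to
the norm topologies. An operator $A\colon X\To X^*$ has \emph{graph}
$\gra A:=\menge{(x,x^*)}{x^*\in Ax}$ and \emph{domain}
$\dom A:=\menge{x}{Ax\neq\varnothing}$; it is a \emph{linear relation} if
$\gra A$ is a linear subspace of $X\times X^*$. A pair $(x,x^*)$ is
\emph{monotonically related} to $\gra A$ if
\[
\big(\forall(a,a^*)\in\gra A\big)\quad\scal{x-a}{x^*-a^*}\geq0.
\]
The operator $A$ is \emph{monotone} if all pairs in $\gra A$ have this
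property, and \emph{maximal monotone} if, in addition, no other pair has
it. We write $S^\perp$ for the annihilator of a set $S$, and $\iota_S$ for
the function equal to $0$ on $S$ and to $+\infty$ elsewhere.

Section~\ref{s:aux} collects the tools. Formula \eqref{e:main} is proved in
Section~\ref{s:sum}, where we also compare the proof with its predecessors.
Section~\ref{s:max} applies the same method to the maximality criterion of
\cite{BWY}, and Section~\ref{s:rest} treats convex graphs and skew
relations. No result of \cite{BWY} is assumed.

\section{Auxiliary Results}\label{s:aux}

\begin{fact}[Hahn--Banach]\label{f:HB}
Let $G$ be a real vector space, let $p\colon G\to\RR$ be convex, and let $K$
be a linear subspace of $G$. Then every linear functional on $K$ that is
majorized by $p|_K$ has a linear extension to $G$ that is majorized by $p$.
\end{fact}
\begin{proof}
See \cite[Theorem~III.5]{RS}.
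\end{proof}

\begin{fact}[open mapping theorem]\label{f:OM}
A continuous linear surjection between Banach spaces is open.
\end{fact}
\begin{proof}
See \cite[Theorem~III.10]{RS}.
\end{proof}

The next lemma is a form of the classical Lagrange multiplier rule.

\begin{lemma}\label{l:mult}
Let $G$ be a real normed space, let $L\colon G\to X$ be linear and open as a
map onto $\ran L$, and let $p\colon G\to\RR$ be continuous and convex with
$p\geq0$ on $\ker L$. Then there exists $y^*\in X^*$ such that
\[
(\forall g\in G)\quad\scal{Lg}{y^*}\leq p(g).
\]
\end{lemma}
\begin{proof}
By Fact~\ref{f:HB}, the zero functional on $\ker L$ extends to a linear
functional $\ell\leq p$ on $G$. As $\ell$ vanishes on $\ker L$, the formula
$\varphi(Lg):=\ell(g)$ defines a linear functional on $\ran L$. Since $p$
is bounded above on an open neighbourhood $U$ of $0$, the functional
$\varphi$ is bounded above on $L(U)$, which is a neighbourhood of $0$ in
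$\ran L$. Hence $\varphi$ is continuous, and by Fact~\ref{f:HB} it extends
to some $y^*\in X^*$.
\end{proof}

We also need two well-known observations; compare
\cite[Proposition~2.3]{BWY} for the first.

\begin{lemma}\label{l:basic}
Let $A\colon X\To X^*$ be a monotone linear relation. Then:
\begin{enumerate}
\item\label{l:convex} The duality product is continuous and convex on
$\gra A$.
\item\label{l:closed} If $A$ is maximal monotone, then $\gra A$ is closed.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{l:convex}: The duality product is continuous on $X\times X^*$. For
$(a,a^*),(b,b^*)\in\gra A$ and $t\in[0,1]$,
\[
t\scal{a}{a^*}+(1-t)\scal{b}{b^*}-\scal{ta+(1-t)b}{ta^*+(1-t)b^*}
=t(1-t)\scal{a-b}{a^*-b^*}\geq0.
\]
\ref{l:closed}: By continuity, every point in the closure of $\gra A$ is
monotonically related to $\gra A$.
\end{proof}

\begin{remark}
Allowing a convex $p$ in Fact~\ref{f:HB} adds no depth. To extend the zero
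functional on $K$ when $p|_K\geq0$, one may instead apply the sublinear
version of the theorem to $q(g):=\inf_{t>0}p(tg)/t\leq p(g)$. Indeed, $q$
is positively homogeneous and $q|_K\geq0$. It is finite and subadditive
because convexity and $p(0)\geq0$ give $p(tg)/t\geq-p(-g)$ and
$p(r(g+g'))/r\leq p(sg)/s+p(tg')/t$ whenever $s,t>0$ and $1/r=1/s+1/t$.
\end{remark}

\section{The Sum Formula}\label{s:sum}

\begin{definition}
Let $A,B\colon X\To X^*$ have nonempty graphs. The \emph{Fitzpatrick
function} \cite{Fitz} of $A$ and the \emph{partial inf-convolution}
\cite{SZ} of $F_A$ and $F_B$ are given on $X\times X^*$ by
\begin{align*}
F_A(x,x^*)&:=\sup_{(a,a^*)\in\gra A}
\big(\scal{x}{a^*}+\scal{a}{x^*}-\scal{a}{a^*}\big),\\
(F_A\Box_2F_B)(x,x^*)&:=\inf_{y^*\in X^*}
\big(F_A(x,x^*-y^*)+F_B(x,y^*)\big).
\end{align*}
\end{definition}

By Lemma~\ref{l:basic}\ref{l:closed}, the following theorem contains
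\cite[Theorem~5.10]{BWY} and \cite[Theorem~5.4]{BBY}.

\begin{theorem}[sum formula]\label{t:sum}
Let $A,B\colon X\To X^*$ be monotone linear relations with closed graphs
such that $\dom A-\dom B$ is closed. Then $F_{A+B}=F_A\Box_2F_B$, and the
infimum on the right is attained at every point.
\end{theorem}
\begin{proof}
Fix $(x,x^*)\in X\times X^*$. For $g=(a,a^*,b,b^*)$ in the Banach space
$G:=\gra A\times\gra B$, set
\[
Lg:=b-a\quad\text{and}\quad
h(g):=\scal{x}{a^*+b^*}+\scal{a}{x^*}-\scal{a}{a^*}-\scal{b}{b^*}.
\]
As $g$ runs through $\ker L$, the pair $(a,a^*+b^*)$ runs through
$\gra(A+B)$. The definition of the Fitzpatrick function therefore gives
\begin{align}
\gamma:=F_{A+B}(x,x^*)&=\sup_{g\in\ker L}h(g),\label{e:one}\\
(\forall y^*\in X^*)\quad F_A(x,x^*-y^*)+F_B(x,y^*)
&=\sup_{g\in G}\big(h(g)+\scal{Lg}{y^*}\big).\label{e:two}
\end{align}
Thus \eqref{e:two} is at least $\gamma$ for every $y^*$, and we are done if
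$\gamma=+\infty$.

Otherwise $\gamma\in\RR$. The function $p:=\gamma-h$ is continuous and
convex by Lemma~\ref{l:basic}\ref{l:convex}, and it is nonnegative on
$\ker L$ by \eqref{e:one}. The range of the continuous linear operator $L$
is the closed subspace $\dom A-\dom B$, so $L$ is open onto its range by
Fact~\ref{f:OM}. Lemma~\ref{l:mult} provides $y^*\in X^*$ such that
$h(g)+\scal{Lg}{y^*}\leq\gamma$ for all $g\in G$. For this $y^*$,
\eqref{e:two} equals $\gamma$.
\end{proof}

Attainment gives Voisei's sum theorem \cite[Theorem~1]{V1} in the usual way.

\begin{corollary}[Voisei]\label{c:sum}
Let $A,B\colon X\To X^*$ be maximal monotone linear relations such that
$\dom A-\dom B$ is closed. Then $A+B$ is maximal monotone.
\end{corollary}
\begin{proof}
For every operator $C$ with nonempty graph,
\[
F_C(x,x^*)=\scal{x}{x^*}-\inf_{(c,c^*)\in\gra C}\scal{x-c}{x^*-c^*}.
\]
Hence, if $C$ is maximal monotone, then $F_C\geq\scal{\cdot}{\cdot}$ with
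equality exactly on $\gra C$. Let $(x,x^*)$ be monotonically related to the
graph of the monotone operator $A+B$. Theorem~\ref{t:sum} yields $y^*$ with
\[
F_A(x,x^*-y^*)+F_B(x,y^*)=F_{A+B}(x,x^*)\leq\scal{x}{x^*-y^*}+\scal{x}{y^*}.
\]
This forces $x^*-y^*\in Ax$ and $y^*\in Bx$, so $x^*\in(A+B)x$.
\end{proof}

\begin{remark}[earlier proofs]
The proof in \cite{BWY} locates the projections onto $X$ of the domains of
$F_A$, $F_B$ and their conjugates, and then applies the bivariate
Attouch--Br\'ezis theorem \cite[Theorem~4.2]{SZ} to both pairs of functions.
This identifies the conjugate of $F_A\Box_2F_B$ and shows that
$F_A\Box_2F_B$ is lower semicontinuous; biconjugation finishes the proof.
The treatment in \cite{BBY} also uses that maximal monotone linear relations
are of type (FPV).

The closest work is Voisei's. In \cite[Theorem~5.13]{V2} he handles a
composition $T^*MT$ by writing the duality product on its graph as a
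marginal function along a convex process. He computes the adjoint process,
which involves the biduals, and applies the conjugation rule
\cite[Theorem~2.8.6(v)]{Z}. Sums follow by passing to $X\times X$ and
transferring the constraint qualification \cite[Proposition~5.2]{V2}.
Starting from the duality product on the graphs is thus his idea, and our
$\gamma-h$ has the same shape as the perturbation function in his second
proof of \cite[Theorem~5.3]{V2}, where \cite[Theorem~2.7.1(vii)]{Z} is used.

The duality theorems just quoted need a Baire category argument for convex
sets in addition to Hahn--Banach. Taking the product of the graphs as the
ambient space makes the convex function finite and continuous, so that the
linear open mapping theorem suffices. No conjugation rule, bidual, adjoint
process or information about $\dom F_A$ is then required.
\end{remark}

\begin{remark}
The closedness of $\dom A-\dom B$ cannot be omitted from Theorem~\ref{t:sum}
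or Corollary~\ref{c:sum}, even in $\ell^2$; see \cite[Section~3]{BWY2}.
\end{remark}

\section{The Maximality Criterion}\label{s:max}

The halo was introduced by Phelps and Simons \cite{PS} for single-valued
operators.

\begin{definition}
The \emph{halo} of a monotone linear relation $A\colon X\To X^*$ is the set
$\halo A$ of all $x\in X$ for which some $M\geq0$ satisfies
\begin{equation}\label{e:halo}
\big(\forall(a,a^*)\in\gra A\big)\quad\scal{x-a}{a^*}\leq M\|x-a\|.
\end{equation}
\end{definition}

The next statement is \cite[Proposition~6.3]{BWY}. It is proved there by
separating two convex sets in $X\times\RR$, following \cite{PS}, and again
by a minimax theorem. It is also an instance of Lemma~\ref{l:mult}.

\begin{proposition}\label{p:halo}
Let $A\colon X\To X^*$ be a monotone linear relation and let $x\in X$. Then
$x\in\halo A$ $\Leftrightarrow$ there exists $x^*\in X^*$ such that
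$(x,x^*)$ is monotonically related to $\gra A$.
\end{proposition}
\begin{proof}
``$\Leftarrow$'': \eqref{e:halo} holds with $M=\|x^*\|$.

``$\Rightarrow$'': Take $M$ as in \eqref{e:halo}. On $G:=\gra A\times X$,
set
\[
L(a,a^*,z):=a-z\quad\text{and}\quad p(a,a^*,z):=\scal{a-x}{a^*}+M\|z-x\|.
\]
The map $L$ is open, as it has the continuous linear right inverse
$v\mapsto(0,0,-v)$. The function $p$ is continuous and convex by
Lemma~\ref{l:basic}\ref{l:convex}, and \eqref{e:halo} says that $p\geq0$ on
$\ker L$. Lemma~\ref{l:mult} gives $x^*\in X^*$ with
$\scal{a-z}{x^*}\leq p(a,a^*,z)$ on $G$. Choosing $z=x$, we obtain
$\scal{a-x}{a^*-x^*}\geq0$ for all $(a,a^*)\in\gra A$.
\end{proof}

We deduce \cite[Theorem~6.5]{BWY}, using the scaling argument of
\cite[Proposition~2.2(v)]{BWY}.

\begin{theorem}[halo criterion]\label{t:max}
A monotone linear relation $A\colon X\To X^*$ is maximal monotone if and
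only if $\halo A=\dom A$ and $(\dom A)^\perp=A0$.
\end{theorem}
\begin{proof}
Let $R$ be the set of pairs monotonically related to $\gra A$, so that
maximality means $R=\gra A$. By Proposition~\ref{p:halo}, the projections of
$R$ and $\gra A$ onto $X$ are $\halo A$ and $\dom A$. It remains to compare
the fibres over $\dom A$, a set that contains $0$.

Take $(x,x^*)\in\gra A$ and $u^*\in X^*$. Since $\gra A$ is a subspace,
$(x,x^*+u^*)\in\gra A\Leftrightarrow u^*\in A0$, whereas
\[
(x,x^*+u^*)\in R
\;\Leftrightarrow\;
\big(\forall(v,v^*)\in\gra A\big)\ \scal{v}{v^*}+\scal{v}{u^*}\geq0
\;\Leftrightarrow\;
u^*\in(\dom A)^\perp.
\]
In the last step, ``$\Leftarrow$'' uses $\scal{v}{v^*}\geq0$, and
``$\Rightarrow$'' follows by replacing $(v,v^*)$ with $t(v,v^*)$ for small
$t$ of either sign. Hence the fibres over $x$ agree exactly when
$(\dom A)^\perp=A0$.
\end{proof}

\section{Convex Graphs and Skew Relations}\label{s:rest}

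We close with two further theorems of \cite{BWY}. The first,
\cite[Theorem~4.2]{BWY}, was also found by Marques Alves and Svaiter
\cite[Lemma~3.1]{MS}. Our proof is a midpoint version of the observation of
Voisei and Z\u{a}linescu \cite[Section~3]{VZ} that a convex monotone set has
a monotone affine hull.

\begin{theorem}
If $A\colon X\To X^*$ is maximal monotone and $\gra A$ is convex, then
$\gra A$ is affine.
\end{theorem}
\begin{proof}
Write $S:=\gra A$ and $c(x,x^*):=\scal{x}{x^*}$. For $u,v,w,z\in S$,
\[
c(u+v-w-z)=4c\big(\tfrac{u+v}{2}-\tfrac{w+z}{2}\big)\geq0,
\]
so $u+v-w\in S$ by maximality. Thus, for any $w\in S$, the convex set $S-w$
is an additive group, and hence a linear subspace.
\end{proof}

For the second theorem, \cite[Theorem~7.6]{BWY}, let $X$ be reflexive, as it
is there. The \emph{adjoint} $A^*$ of a linear relation $A$ has graph
\[
\menge{(x,x^*)\in X\times X^*}
{(\forall(a,a^*)\in\gra A)\ \scal{a}{x^*}=\scal{x}{a^*}},
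\]
and $A$ is \emph{skew} if $A^*=-A$. For maximal monotone $A$, the
\emph{Fitzpatrick family} $\mathcal F_A$ is the set of lower semicontinuous
convex functions on $X\times X^*$ that majorize the duality product and
agree with it on $\gra A$. Its smallest member is $F_A$
\cite[Theorem~3.10]{Fitz}.

\begin{theorem}
Let $X$ be reflexive and let $A\colon X\To X^*$ be a maximal monotone linear
relation. Then $A$ is skew if and only if $\dom A=\dom A^*$ and
$\mathcal F_A$ is a singleton. In this case,
$\mathcal F_A=\{\iota_{\gra A}\}$.
\end{theorem}
\begin{proof}
By Lemma~\ref{l:basic}, $H:=\iota_{\gra A}+\scal{\cdot}{\cdot}$ belongs to
$\mathcal F_A$, and it is clearly the largest member. So $\mathcal F_A$ is a
singleton exactly when $F_A=H$.

``$\Rightarrow$'': From $A^*=-A$ we get $\dom A=\dom A^*$ and
$\scal{a}{a^*}=0$ on $\gra A$. Thus $F_A(x,x^*)$ is the supremum of the
linear function $\scal{x}{a^*}+\scal{a}{x^*}$ over $\gra A$, and
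$F_A=\iota_{\gra(-A^*)}=\iota_{\gra A}=H$.

``$\Leftarrow$'': We begin as in \cite{BWY}. For $(x,x^*)\in\gra(-A^*)$,
\[
H(x,x^*)=F_A(x,x^*)=\sup_{(a,a^*)\in\gra A}\big({-\scal{a}{a^*}}\big)=0;
\]
hence $\gra(-A^*)\subset\gra A$. Conversely, let $(x,x^*)\in\gra A$. Since
$x\in\dom A^*$, we may pick $x_0^*\in-A^*x\subset Ax$. By
Theorem~\ref{t:max} and the definition of the adjoint,
$x^*-x_0^*\in A0=(\dom A)^\perp=-A^*0$. Therefore $x^*\in-A^*x$, and
$A=-A^*$.
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{BBW}
H.\ H.\ Bauschke, J.\ M.\ Borwein, and X.\ Wang,
``Fitzpatrick functions and continuous linear monotone operators'',
\emph{SIAM Journal on Optimization} 18 (2007), pp.~789--809.

\bibitem{BWY}
H.\ H.\ Bauschke, X.\ Wang, and L.\ Yao,
``Monotone linear relations: maximality and Fitzpatrick functions'',
\emph{Journal of Convex Analysis} 16 (2009), pp.~673--686.
Numbering as in arXiv:0805.4256.

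\bibitem{BWY2}
H.\ H.\ Bauschke, X.\ Wang, and L.\ Yao,
``Examples of discontinuous maximal monotone linear operators and the
solution to a recent problem posed by B.\ F.\ Svaiter'',
arXiv:0909.2675, 2009.

\bibitem{BBY}
J.\ M.\ Borwein, R.\ Burachik, and L.\ Yao,
``Monotone operators without enlargements'', arXiv:1110.3102, 2011.

\bibitem{Fitz}
S.\ Fitzpatrick, ``Representing monotone operators by convex functions'',
\emph{Proceedings of the Centre for Mathematical Analysis, Australian
National University} 20 (1988), pp.~59--65.

\bibitem{MS}
M.\ Marques Alves and B.\ F.\ Svaiter,
``Maximal monotone operators with a unique extension to the bidual'',
arXiv:0805.4604, 2008.

\bibitem{PS}
R.\ R.\ Phelps and S.\ Simons,
``Unbounded linear monotone operators on nonreflexive Banach spaces'',
\emph{Journal of Convex Analysis} 5 (1998), pp.~303--328.

\bibitem{RS}
M.\ Reed and B.\ Simon,
\emph{Methods of Modern Mathematical Physics I: Functional Analysis},
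revised edition, Academic Press, 1980.

\bibitem{SZ}
S.\ Simons and C.\ Z\u{a}linescu,
``Fenchel duality, Fitzpatrick functions and maximal monotonicity'',
\emph{Journal of Nonlinear and Convex Analysis} 6 (2005), pp.~1--22.

\bibitem{V1}
M.\ D.\ Voisei, ``The sum theorem for linear maximal monotone operators'',
arXiv:math/0609069, 2006.

\bibitem{V2}
M.\ D.\ Voisei, ``The sum and chain rules for maximal monotone operators'',
arXiv:math/0609296, 2006.

\bibitem{VZ}
M.\ D.\ Voisei and C.\ Z\u{a}linescu,
``Linear monotone subspaces of locally convex spaces'',
arXiv:0809.5287, 2008.

\bibitem{Z}
C.\ Z\u{a}linescu, \emph{Convex Analysis in General Vector Spaces},
World Scientific, 2002.

\end{thebibliography}
\end{document}
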